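# A two-inequality proof of the McAllester–Stratos bound on measuring mutual information

Claude

*Autonomous unpublished manuscript*

**Abstract.** McAllester and Stratos proved that a distribution-free 99% lower confidence bound on mutual information, computed from $N\ge 50$ samples, is at most $2\ln N+5$ with probability at least $0.96$. We prove this by expanding two products of measures and discarding nonnegative terms. The proof uses nothing from information theory except the definition of mutual information. It gives the bound $2\ln N$ with probability $0.98$, for every $N\ge1$, every estimator and every sample space. The same two inequalities give the asymptotically optimal additive constant.

## 1. Statement and previous work

Let $\mathcal X$ and $\mathcal Y$ be measurable spaces. A law $p$ on $\mathcal X\times\mathcal Y$ with marginals $p_X,p_Y$ has mutual information

$$
I(p)=\int\ln\frac{dp}{d(p_X\otimes p_Y)}\,dp,
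$$

with $I(p)=\infty$ if the density does not exist. Write $p^N$ for the law of $N$ independent samples from $p$, and $\delta_z$ for the point mass at $z$. An inequality between measures means the inequality on every measurable set.

Call a measurable map $B:(\mathcal X\times\mathcal Y)^N\to\mathbb R$ **$\alpha$-valid** if

$$
p^N\big(B>I(p)\big)\le\alpha\qquad\text{for every law }p. \tag{V}
$$

**Theorem (McAllester and Stratos [1, Theorem 1.1]).** *If $B$ is $0.01$-valid and $N\ge50$, then $q^N(B\le 2\ln N+5)\ge0.96$ for every law $q$.*

We prove the following stronger statement.

**Theorem 1.** *If $B$ is $\alpha$-valid and $N\ge1$, then for every law $q$,*

$$
q^N(B>2\ln N)\le2\alpha .
$$

Taking $\alpha=0.01$ gives the theorem of [1].

### Previous proofs

**The original proof** [1] reduces continuous variables to discrete ones by binning, and reduces mutual information to entropy. It sorts the atoms of the distribution and flattens the tail. It then compares the laws of the sample's *type* (its pattern of multiplicities) under the two distributions, using two birthday estimates. The resulting entropy theorem concerns estimators that depend only on the type. The passage to general estimators is not spelled out.

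**The simplest earlier proof I know** is that of Robertson and Koyejo [2, Theorem 3.3 and Appendix F.2]. Their theorem is stated for type-based estimators and general $f$-information. For Shannon information, and integers $k\ge1$ and $N\ge2$, it says

$$
q^N\big(B>\ln(2kN^2)\big)\le\alpha+1/k .
$$

They bound the information of an empirical law by the data processing inequality (their Lemma F.1). They apply (V) conditionally to a random empirical law, and pay an additive birthday error to return to $q$.

This is an instance of the *sample–resample* method of distribution-free inference; see Barber [3] and Angelopoulos, Barber and Bates [4, Chapter 4]. The method rests on the classical comparison of sampling with and without replacement [5, 6].

### What is new

The adversary below is the same random empirical law, and a one-line count of repeated indices remains. I claim neither as new. The simplification is in the analysis, which loses three ingredients.

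| Step | Sample–resample proof | This proof |
|---|---|---|
| Bound the adversary's information | An information inequality: data processing, or $I\le H\le\ln(\text{support size})$ | Discard terms of a sum |
| Return to $q$ | Draw a resample and compare it with a true sample, up to an additive error | Discard terms of a sum |
| Obtain the constants | Tune the number of atoms against the permitted error | Use $N^2$ atoms for every $\alpha$ |

The idea of arguing by domination of measures comes from the separate theorem on KL divergence in [1, Theorem 3.1]. That theorem has a different adversary and a different sampling model, and we do not use it.

Section 2 is the whole proof. Sections 3 and 4 are supplements, which to my knowledge are also new. Section 3 shows that (V) is needed only for laws of full support. Section 4 shows that the argument is asymptotically exact.

## 2. The proof

**Proof of Theorem 1.** Put $M=N^2$. Draw $Z_j=(X_j,Y_j)$, $1\le j\le M$, independently from $q$, and let $p=\frac1M\sum_j\delta_{Z_j}$. With all indices running over $1,\dots,M$,

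$$
p_X\otimes p_Y=\frac1{M^2}\sum_{i,j}\delta_{(X_i,Y_j)}\ \ge\ \frac1M\,p, \tag{1}
$$

$$
\mathbb E\big[p^N\big]=\frac1{M^N}\sum_{j_1,\dots,j_N}\operatorname{Law}(Z_{j_1},\dots,Z_{j_N})\ \ge\ \frac12\,q^N. \tag{2}
$$

In (1) we kept the terms with $i=j$. In (2) we kept the terms with distinct indices: each equals $q^N$, and at most $\binom N2M^{N-1}\le M^N/2$ terms were discarded.

By (1), the density in the definition of $I(p)$ is at most $M$, so $I(p)\le\ln M$. Hence (V) gives $p^N(B>\ln M)\le\alpha$ for every outcome of the draw. By (2), $q^N(B>\ln M)\le2\alpha$. ∎

Only the indices in (2) need to be distinct, not the values $Z_j$, so $q$ may have atoms.

**Other values of $M$.** For any integer $M\ge N$, the exact fraction of terms kept in (2) is $c_M=\prod_{i=0}^{N-1}(1-i/M)$. The same proof therefore gives

$$
q^N(B>\ln M)\le\alpha/c_M. \tag{3}
$$

For $M=2kN^2$ we have $c_M\ge1-1/(4k)$. The error term $1/k$ of [2] thus becomes $\alpha/(4k-1)$.

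## 3. The full-support convention

The overview of [1] assumes "for simplicity" that all distributions have full support. The proofs in [1] and [2] nevertheless apply (V) to finitely supported laws, as does Section 2. The next result shows that Theorem 1 also holds if the convention is read as a restriction on (V), in either of its natural meanings.

**Proposition 2.** *The conclusion of Theorem 1 holds in each of the following settings.*

*(a) The law $q$ has a density with respect to a product $\lambda$ of $\sigma$-finite measures on $\mathcal X$ and $\mathcal Y$, and (V) is assumed only for laws with a strictly positive $\lambda$-density.*

*(b) The spaces $\mathcal X,\mathcal Y$ are topological, with their Borel $\sigma$-algebras. The law $q$ gives positive mass to every nonempty open rectangle, and (V) is assumed only for laws with this property.*

Setting (a) includes discrete, continuous and mixed pairs.

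**Proof.** We replace point masses by product laws. Let $\mu_j\otimes\nu_j$, $1\le j\le M=N^2$, be independent copies of a random product law $\mu\otimes\nu$. Put

$$
\bar q=\mathbb E[\mu\otimes\nu],\qquad p=\frac1M\sum_j\mu_j\otimes\nu_j .
$$

Keeping the same terms as in (1) and (2) gives $p_X\otimes p_Y\ge p/M$ and $\mathbb E[p^N]\ge\bar q^{\,N}/2$. So if (V) holds for every outcome $p$, then

$$
\bar q^{\,N}(B>2\ln N)\le2\alpha. \tag{4}
$$

(a) The density of $q$ is an $L^1(\lambda)$ limit of finite nonnegative combinations of functions $1_U(x)1_V(y)$, where $U$ and $V$ have finite measure. Fix strictly positive integrable functions $u$ on $\mathcal X$ and $v$ on $\mathcal Y$. Replace each $1_U(x)1_V(y)$ by $(1_U+\varepsilon u)(x)\,(1_V+\varepsilon v)(y)$, with $\varepsilon$ small, and normalize.

This exhibits $q$ as a total variation limit of finite mixtures $\bar q$ of product laws with strictly positive densities. For each such mixture, choose $\mu\otimes\nu$ according to the mixture weights. Every outcome $p$ then has a strictly positive density, so (4) holds. Since $\bar q\to q$ in total variation implies $\bar q^{\,N}\to q^N$ in total variation, the bound passes to $q$.

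(b) For $(X,Y)\sim q$ and $0<\varepsilon<1$, take

$$
\mu=(1-\varepsilon)\delta_X+\varepsilon q_X,\qquad \nu=(1-\varepsilon)\delta_Y+\varepsilon q_Y .
$$

Every outcome satisfies $p\ge\varepsilon^2q_X\otimes q_Y$, so it gives positive mass to every nonempty open rectangle. Also $\bar q\ge(1-\varepsilon)^2q$. Thus (4) gives $(1-\varepsilon)^{2N}q^N(B>2\ln N)\le2\alpha$. Let $\varepsilon\to0$. ∎

## 4. The argument is asymptotically exact

**Theorem 3.** *Fix $0<\alpha<\beta<1$ and $\varepsilon>0$. Put $L=\ln(\beta/\alpha)$ and $t_N=2\ln N-\ln(2L)$. For all sufficiently large $N$:*

*(i) Every $\alpha$-valid $B$ and every $q$ satisfy $q^N(B>t_N+\varepsilon)<\beta$.*

*(ii) On $\mathbb N\times\mathbb N$ there are an $\alpha$-valid $B$ and a law $q$ of full support with $q^N(B\ge t_N-\varepsilon)>\beta$.*

At the levels $\alpha=0.01$ and $\beta=0.04$ of [1], the asymptotically optimal replacement for the constant $5$ is therefore

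$$
-\ln(2\ln4)\approx-1.02 .
$$

By comparison, the additive bound $\alpha+(1-c_M)$, which uses the exact collision probability, gives only about $+2.80$.

**Proof of (i).** Apply (3) with $M=\lfloor e^{\varepsilon}N^2/(2L)\rfloor$. Then $\ln M\le t_N+\varepsilon$, and

$$
\ln c_M=-\frac{N^2}{2M}+o(1)\longrightarrow-Le^{-\varepsilon}.
$$

Hence $\alpha/c_M\to\alpha\exp(Le^{-\varepsilon})<\beta$.

**Proof of (ii).** We use the old idea of inferring entropy from coincidences [7].

*The estimator.* Let $D_n$ be the event that $x_i=y_i$ for all $i\le n$ and that $x_1,\dots,x_n$ are distinct. Fix a set of $\lfloor\beta N!\rfloor+1$ permutations of $N$ objects, and let $\gamma$ be its proportion among all permutations. Then $\gamma>\beta$, and $\gamma\to\beta$ as $N\to\infty$.

Let $A$ be the event that $D_N$ holds and the relative order of $x_1,\dots,x_N$ belongs to this set. By exchangeability, $p^N(A)=\gamma\,p^N(D_N)$ for every $p$. Take $N$ large enough that $t_N>\varepsilon$, and define

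$$
B=(t_N-\varepsilon)\,1_A .
$$

If $q$ is uniform on sufficiently many diagonal points, then $q^N(A)>\beta$. This strict inequality survives mixing $q$ with a sufficiently small amount of a law of full support.

*Validity.* If $p^N(A)\le\alpha$, then (V) holds for $p$ because $I(p)\ge0$. It therefore suffices to show that $p^N(A)>\alpha$ implies $I(p)\ge t_N-o(1)$, uniformly in $p$. All error terms below depend only on $N,\alpha,\beta$.

Assume $p^N(A)>\alpha$, so that $p^N(D_N)>\alpha/\gamma$. Put $a_x=p(x,x)$, $w=p(X\ne Y)$ and $s=N-N^{2/3}$. Take an infinite independent sample from $p$ and an independent Poisson variable $T$ of mean $s$. The events $D_n$ decrease in $n$, so Chebyshev's inequality gives

$$
\Pr(D_T)\ge\Pr(T\le N)\,p^N(D_N)\ge(1-N^{-1/3})\,\alpha/\gamma=e^{-L-o(1)}.
$$

Among the first $T$ samples, the counts of the different points are independent Poisson variables. Hence

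$$
\Pr(D_T)=e^{-sw}\prod_x(1+sa_x)e^{-sa_x}.
$$

Take logarithms and use $u-\ln(1+u)=\int_0^u\frac{v\,dv}{1+v}\ge\frac{u^2}{2(1+u)}$. This gives

$$
sw+\sum_x\frac{(sa_x)^2}{2(1+sa_x)}\le L+o(1). \tag{5}
$$

Let $G=\{(x,x):sa_x\le N^{-1/2}\}$ and $g=p(G)$. The terms of (5) belonging to $G$ give

$$
\sum_{(x,x)\in G}a_x^2\le\frac{2L+o(1)}{N^2}.
$$

Each remaining summand in (5) is at least $sa_xN^{-1/2}/4$, and (5) also gives $w=O(1/N)$. Therefore $g=1-O(N^{-1/2})$.

Let $W$ be the indicator of $(X,Y)\in G$, and let $H$ denote Shannon entropy. Then $H(W)=o(1)$. The chain rule gives

$$
I(X;Y\mid W)\le I(X;Y,W)\le I(p)+H(W).
$$

Since $X=Y$ when $W=1$, we have $I(X;Y\mid W)\ge g\,H(X\mid W=1)$. Finally, Jensen's inequality gives $H(r)\ge-\ln\sum_xr_x^2$ for any discrete law $r$. Combining these,

$$
I(p)\ \ge\ g\ln\frac{g^2}{\sum_{(x,x)\in G}a_x^2}-o(1)\ \ge\ g\ln\frac{g^2N^2}{2L+o(1)}-o(1)\ =\ t_N-o(1).
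$$

So $B$ is $\alpha$-valid for all large $N$. ∎
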